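\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ps}{\mathbb P}
\newcommand{\oc}{\mathcal O}
\newcommand{\ic}{\mathcal I}
\newcommand{\bc}{\mathcal B}
\newcommand{\fc}{\mathcal F}
\newcommand{\kc}{\mathcal K}
\newcommand{\nc}{\mathcal N}
\newcommand{\qc}{\mathcal Q}
\newcommand{\wc}{\mathcal W}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Projective threefolds with prescribed invariants]
{Projective threefolds with prescribed invariants modulo an integer}
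\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed, oriented, simply connected six-manifold with
torsion-free homology and $b_2(M)>0$. Fix a positive integer $N$. We
prove that there is a simply connected smooth complex projective
threefold with the same $b_2$ and $w_2$ as $M$, whose cubic form,
Pontryagin class and third Betti number are congruent to those of $M$
modulo $N$. This solves the realization problem of Okonek and Van de
Ven modulo every integer. We prove an analogous statement in higher
dimension. We also show that, in every rank, all the rational forms in
a nonempty open set are cup forms of projective manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves, modulo an arbitrary integer, the realization problem
for projective threefolds which goes back to \cite{OV}.

Let $M$ be a closed, oriented, simply connected smooth six-manifold with
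torsion-free homology. By theorems of Wall \cite{Wall} and Jupp
\cite{Jupp}, $M$ is determined by the group $H^2(M;\Z)$ and the following
\emph{system of invariants}: the cup form
$\mu_M(\alpha,\beta,\gamma)=\int_M\alpha\beta\gamma$ on $H^2(M;\Z)$, the
class $w_2(M)$, the linear form $\alpha\mapsto\int_Mp_1(M)\alpha$, and
the number $b_3(M)$. A system comes from a manifold if and only if it
satisfies certain explicit congruences. The corresponding question in
algebraic geometry is the following.

\begin{problem}[compare Okonek - Van de Ven \cite{OV}]\label{problem}
Which cup forms, and more precisely which systems of invariants, come
from smooth complex projective threefolds?
\end{problem}

Not all of them do. One needs $b_2>0$, and the Hodge Index Theorem
restricts the signature of the Hessian of the cubic form \cite{OV}.
Schreieder and Tasin \cite{ST} obtained further restrictions in the spin
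case, from the minimal model program and the Miyaoka-Yau inequality. The
positive results known to us concern small values of $b_2$
(\cite{OV}, and Schmitt \cite{Schmitt} for $b_2=4$), or special classes of
threefolds, such as Mori fibre spaces \cite{HSY}. We know of none which
covers a general form of large rank.

The construction problem for Hodge numbers is obstructed by inequalities
in a similar way. Paulsen and Schreieder \cite{PS} solved it modulo every
integer, and so answered a question of Koll\'ar on polynomial relations.
Their varieties come from repeated blow-ups, so that $b_2$ is prescribed
only modulo the given integer. In Problem \ref{problem} the number $b_2$
must be kept fixed, since it is the number of variables of the form,
while $\binom{b_2+2}{3}+b_2+1$ integers have to be adjusted. We prove that
this can always be done.

\begin{theorem}\label{main}
Let $M$ be as above, with $b_2(M)>0$, and let $N\geq1$. Then there exist a
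simply connected smooth complex projective threefold $X$, with
torsion-free homology and ample canonical class, and an isomorphism
$y:H^2(M;\Z)\to H^2(X;\Z)=\Pic X$ carrying $w_2(M)$ to $w_2(X)$, such that
\[
y^*\mu_X\equiv\mu_M,\qquad y^*p_1(X)\equiv p_1(M),\qquad
b_3(X)\equiv b_3(M)\pmod N.
\]
\end{theorem}

Thus the invariants of projective threefolds obey no congruence other
than those imposed by differential topology. They obey no polynomial
relation either (Corollary \ref{cor}). We do not solve Problem
\ref{problem} over $\Z$: this would also require finding all the
inequalities.

Theorem \ref{main} will follow from a result which holds in every
dimension. Put $\Lambda=\Z^b$. A \emph{marked manifold} is a closed stably
complex manifold $M$, possibly disconnected, with a homomorphism
$x:\Lambda\to H^2(M;\Z)$. It has \emph{type} $\kappa\in\Lambda$ if
$c_1(M)=x(\kappa)$. Its \emph{mixed Chern numbers} are the integers
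\[
\int_M x(\lambda_1)\cdots x(\lambda_i)\,c_{j_1}(M)\cdots c_{j_p}(M),
\qquad \lambda_1,\dots,\lambda_i\in\Lambda .
\]
A projective manifold with $H^2\cong\Lambda$ is a marked manifold of some
type. Modulo $N$ we have the following converse.

\begin{theorem}\label{general}
Fix $n\geq3$, $b\geq2$ and $N\geq1$, and let $(M,x)$ be a marked manifold
of real dimension $2n$ and type $\kappa$. If $4\mid n$ and $N$ is even,
assume that $\kappa\notin2\Lambda$. Then there exist a simply connected
smooth complex projective variety $X$ of dimension $n$, with $H_2(X;\Z)$
free, and an isomorphism $y:\Lambda\to H^2(X;\Z)=\Pic X$, such that:

(i) the mixed Chern numbers of $(X,y)$ and $(M,x)$ are congruent modulo
$N$;

(ii) $c_1(X)\equiv y(\kappa)$ modulo $N$;

(iii) $\frac1aK_X$ is very ample for every positive integer $a$ dividing
both $N$ and $\kappa$.
\end{theorem}

\noindent We do not know whether the assumption made for $4\mid n$ is
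necessary, and we treat the case $b=1$ only for $n=3$.

The variety $X$ is constructed in Section 4. We blow up a product of
Grassmannians along a connected subvariety $S$, and take the zero locus
of a section of a very positive vector bundle. By the Lefschetz theorem,
$S$ adds a single class to $H^2(X;\Z)$, however large its own cohomology
is. Modulo $N$, on the other hand, the Euler class of the bundle is
supported on the exceptional divisor, so the numbers of $X$ are read off
from those of $S$. We first solve the resulting equations for $S$ among
stably complex manifolds, and then make the solution algebraic and
connected. Obtaining positivity within a congruence class is a device also
used in \cite{PS}. Blow-ups and zero loci of vector bundles are combined,
for a different purpose, in \cite{KV}.

With rational coefficients we have an exact realization result, again in
every rank.

\begin{theorem}\label{open}
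Fix $n\geq3$ and $b\geq1$. In the space of symmetric $n$-linear forms on
$\R^b$ there is a nonempty open set all of whose rational points are
isomorphic over $\Q$ to the cup form on $H^2(X;\Q)$ of a simply connected
smooth complex projective variety $X$ of dimension $n$.
\end{theorem}

Section 2 derives Theorem \ref{main} from Theorem \ref{general}, whose
proof occupies Sections 3 and 4 and the Appendix. Section 5, which is
independent of the others, contains the proof of Theorem \ref{open}.

\section{Proof of Theorem \ref{main} as a consequence of Theorem \ref{general}}

Varieties are complex, and cohomology has integer coefficients unless
otherwise stated. The sign $\equiv$ denotes congruence modulo $N$.

The case $b_2=1$ requires a way of lowering the Picard number. It is
provided by the following proposition, whose proof we postpone for a
moment.

\begin{proposition}\label{cut}
Let $S\subset\Ps^r$ be a smooth connected projective threefold with
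$K_S=ah$, where $h$ is the hyperplane class and $a\in\Z$. Then there is a
simply connected smooth projective threefold $X$ with $H_2(X)\cong\Z$, such
that the ample generator $h$ of $H^2(X)$ satisfies $K_X=a'h$ with $a'>0$ and
$a'\equiv a$, and such that the numbers $h^3$, $c_2h$, $c_3$ of $X$ are
congruent to those of $S$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $N$ is even. As $H^3(M)$ is torsion-free, $w_2(M)$ has
integral lifts. Each of them is the first Chern class of an almost complex
structure on the oriented manifold $M$ (\cite{Wall}; \cite{OV},
Proposition 8). On a simply connected almost complex six-manifold,
\[
w_2=c_1 \bmod 2,\qquad p_1=c_1^2-2c_2,\qquad c_3=2+2b_2-b_3,
\]
and the homology is torsion-free as soon as $H_2$ is. So for
$b_2(M)\geq2$ it suffices to apply Theorem \ref{general} with
$\Lambda=H^2(M)$ and $x$ the identity.

Suppose that $H^2(M)=\Z\xi$. Choose the almost complex structure so that
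$c_1(M)=-a\xi$ with $a\in\{1,2\}$. Mark $M$ by
$\Lambda=\Z e_1\oplus\Z e_2$, with $x(e_1)=\xi$ and $x(e_2)=0$, and apply
Theorem \ref{general} with type $-ae_1$ and modulus $aN$. We obtain a
threefold $S$ on which $h:=\frac1aK_S$ is very ample and congruent to
$y(e_1)$ modulo $N$. Its numbers $h^3,c_2h,c_3$ are then congruent to the
numbers $\xi^3,c_2\xi,c_3$ of $M$. Proposition \ref{cut} now gives the
required threefold.
\end{proof}

\begin{remark}\label{tools}
The proof of Proposition \ref{cut} uses two known results.

(i) If $U$ is a smooth connected locally closed subvariety of a projective
space and $H$ is a general hyperplane, then $\pi_i(U,U\cap H)=0$ for
$i<\dim U$ (\cite{HL}; \cite{GM}, Part II, 1.2). We apply this to the image
of the complement of $S$ under linear systems with base locus $S$. For the
use of Lefschetz theory on the images of such systems, see Di Gennaro and
Franco \cite{DGF}.

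(ii) Let $S$ be a smooth subvariety of codimension two in a smooth variety
$Y$. If the determinant of its normal bundle extends to a line bundle $L$
with $H^2(Y,L^{-1})=0$, then $S$ is the zero scheme of a section of a rank
two vector bundle with determinant $L$. This is the Hartshorne-Serre
construction (\cite{Arrondo}, Theorem 1.1).
\end{remark}

\begin{proof}[Proof of Proposition \ref{cut}]
We may assume $r\geq7$. Choose $d$ such that $\ic_S(d-1)$ is globally
generated. For every $d'\geq d$ the system $|\ic_S(d')|$ embeds
$\Ps^r\setminus S$ in a projective space.

We first place $S$ in a nodal fivefold. The conormal bundle of $S$, twisted
by $\oc(d)$, has rank $r-3$ and is generated by $H^0(\ic_S(d))$. So $r-6$
general sections are dependent in codimension four, that is, nowhere. The
corresponding hypersurfaces therefore meet in a smooth sixfold
$Y\supset S$. Let $Q\subset Y$ be cut out by one more general member of
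$|\ic_S(d)|$. Its singular points are the finitely many transverse zeros of
the induced section of the twisted conormal bundle of $S$ in $Y$. At each
of them there are analytic coordinates on $Y$ in which
\[
Q=\{u_1v_1+u_2v_2+u_3v_3=0\},\qquad S=\{v_1=v_2=v_3=0\}.
\]
Let $\sigma:\tilde Q\to Q$ be the blow-up of these points. Its exceptional
divisor $F$ is a disjoint union of smooth quadrics $F_j$, with
$\oc(F)|_{F_j}=\oc(-1)$. The strict transform $\tilde S$ is the blow-up of
$S$ at the same points, and it meets each $F_j$ transversally in a plane.
From the local equations we have
\begin{gather*}
K_{\tilde Q}=\sigma^*K_Q+3F,\qquad K_{\tilde S}=ah+2F,\qquad
\ic_S\cdot\oc_{\tilde Q}=\ic_{\tilde S}(-F),\\
R\sigma_*\oc_{\tilde Q}=R\sigma_*\oc_{\tilde Q}(F)=\oc_Q.
\end{gather*}
Since $Q$ is a complete intersection, the normal bundle of $\tilde S$ has
determinant $ph-F$ for some $p\in\Z$, and $H^1$ and $H^2$ of every
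$\oc_Q(j)$ vanish. Hence $H^2(\tilde Q,\oc(F-ph))=0$. Remark \ref{tools},
(ii), gives a rank two bundle $\fc$ on $\tilde Q$ with a section $s_0$
vanishing on $\tilde S$, and so exact sequences
\begin{equation}\label{serre}
0\to\oc(mh)\xrightarrow{\ s_0\ }\fc(mh)\xrightarrow{\ s_0\wedge\ }
\ic_{\tilde S}((m+p)h-F)\to0 .
\end{equation}
Take $m\gg0$ divisible by $N$. Then (\ref{serre}) is exact on global
sections and its outer terms are globally generated, so $\fc(mh)$ is
globally generated.

Let $\tilde X$ be the zero locus of a general section $s$ of $\fc(mh)$. It
is a smooth threefold, transverse to the $F_j$, and
$\dim(\tilde X\cap\tilde S)\leq1$. The surface $\tilde X\cap F_j$ has the
same class $c_2(\fc|_{F_j})$ as $\tilde S\cap F_j$. So it is a plane, with
normal bundle $\oc(-1)$ in $\tilde X$. Consequently the normalization $X$ of
$\sigma(\tilde X)$ is smooth, $h$ is ample on it, and $\tilde X$ is obtained
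from $X$ by blowing up one point for each $F_j$. Adjunction gives
$K_X=(a+2m)h$.

For a polynomial $\Phi$ with integer coefficients we have
\[
\int_{\tilde X}\Phi(h,c(T_{\tilde X}))=
\int_{\tilde Q}c_2(\fc(mh))\,\Phi\bigl(h,c(T_{\tilde Q}-\fc(mh))\bigr),
\]
and the same formula with $m=0$ holds for $\tilde S$. So the numbers
$h^3,c_2h,c_3$ of $\tilde X$ and $\tilde S$ are congruent. Blowing up a point
adds $(0,0,2)$ to these numbers, so the same is true of $X$ and $S$.

It remains to study the topology of $X$. Put $g=s_0\wedge s$, and consider
\[
U_0=\Ps^r\setminus S\ \supset\ U_1=Q\setminus S\ \supset\
U_2=U_1\cap\{g=0\}\ \supset\ U_3=U_1\cap\tilde X .
\]
The variety $U_1$ is a general linear section of $U_0$, embedded by
$|\ic_S(d)|$. We may choose $s$ by first choosing a general section $g$ of
the last term of (\ref{serre}), and then a general lift of $g$. The
sections of that term include those coming from $\ic_S(m+p)$, so they embed
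$U_1$, and $U_2$ is a general hyperplane section. The lifts of $g$ are the
sections $s_1+fs_0$, where $s_1$ is a fixed lift and $f\in H^0(Q,\oc(m))$. On
$U_2$ the section $s_0$ has no zeros and $s_0\wedge s_1=0$. Hence $s_1=ws_0$
with $w\in H^0(U_2,\oc(m))$, and $U_3=\{w+f=0\}$. This is a general
hyperplane section of $U_2$, embedded by $w$ and $H^0(Q,\oc(m))$.

All these hyperplane sections are taken in varieties of dimension at least
four. By Remark \ref{tools}, (i), the inclusion $U_3\subset U_0$ is bijective
on $\pi_0$, $\pi_1$ and $\pi_2$. The complements of $U_3$ in $X$ and of $U_0$
in $\Ps^r$ have complex codimension at least two. Therefore $X\to\Ps^r$ is
also bijective on $\pi_0,\pi_1,\pi_2$. So $X$ is simply connected,
$H_2(X)\cong\Z$, and $h$ generates $H^2(X)$.
\end{proof}

\begin{corollary}\label{cor}
Fix $b\geq1$.

(i) If $N$ is odd, every symmetric trilinear form on $(\Z/N)^b$ is the cup
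form on $H^2(X;\Z/N)$ of a simply connected smooth projective threefold.

(ii) No nonzero polynomial in $b_3$ and the coefficients of $\mu$ and $p_1$
vanishes for all simply connected smooth projective threefolds with
$b_2=b$ and all bases of $H^2$.
\end{corollary}

\begin{proof}
By \cite{Wall}, a system with $w_2=0$ and $b_3$ even comes from a manifold
provided that $\mu(\alpha,\alpha,\beta)-\mu(\alpha,\beta,\beta)$ is even and
$p_1(\alpha)-4\mu(\alpha,\alpha,\alpha)$ is divisible by $24$ for all
$\alpha,\beta$.

For (i), lift the form to an integral form $\mu$ with even values. Then
$4\mu(\alpha,\alpha,\alpha)$ is additive modulo $24$, so a suitable $p_1$
exists, and Theorem \ref{main} applies.

For (ii) we argue as in \cite{PS}. If there were such a polynomial, there
would be one with integer coefficients. By Theorem \ref{main} its value on
the invariants of any $M$ would be divisible by every $N$, hence zero. It
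would then vanish at all the points whose coordinates are positive
multiples of $24$, and these are Zariski dense.
\end{proof}

\section{A Connectedness Theorem}

The centre of the blow-up in Section 4 has to be connected, because each
of its components contributes to $b_2$. This section shows that
connectedness can always be achieved modulo $N$.

For a closed stably complex manifold $Z$ of real dimension $2t$, we write
$T_Z\in K(Z)$ for the tangent class, normalized to have rank $t$. Given
complex vector bundles $W_1,\dots,W_p$ on $Z$, the \emph{Chern numbers} of
$(Z;W_1,\dots,W_p)$ are the integrals of the monomials in the Chern classes
of $T_Z,W_1,\dots,W_p$.

\begin{theorem}\label{connected}
Let $(Z;W_1,\dots,W_p)$ be as above, with $t\geq1$. Then there is a
connected smooth projective variety $S$ of dimension $t$, with algebraic
vector bundles $\wc_i$ of the same ranks as the $W_i$, such that the Chern
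numbers of $(S;\wc_1,\dots,\wc_p)$ and of $(Z;W_1,\dots,W_p)$ are congruent
modulo $N$.
\end{theorem}

The proof rests on two lemmas, both of which are needed again in Section 4.

\begin{notations}\label{not}
(i) Two cohomology classes are congruent if their difference is $N$ times
an integral class. If $W$ is a vector bundle, $A$ is a line bundle and
$N\mid m$, then
\begin{equation}\label{twistclass}
c(W\otimes A^m)\equiv c(W).
\end{equation}

(ii) For a complex vector bundle $\nu$ of rank $q$, we denote by $\Ps(\nu)$
the bundle of lines in $\nu$, by $\oc(-1)\subset\nu$ the tautological bundle,
and by $\zeta$ the class $c_1(\oc(1))$. Pull-backs are omitted from the
notation. The push-forward of $\zeta^{q-1+j}$ to the base is the component
of $c(\nu)^{-1}$ in $H^{2j}$. Given a bundle $\nc$ of rank $q-1$ on the
base, we put
\[
\theta=\nu(1)-1-\nc(1)\in K(\Ps(\nu)).
\]

(iii) Let $\tilde Y$ be the blow-up of a smooth variety $Y$ along a smooth
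subvariety $S$, with normal bundle $\nu$ of rank $q$. The exceptional
divisor is $E=\Ps(\nu)$, we have $\oc(-E)|_E=\oc(1)$, and
$T_E=T_S+\nu(1)-1$. So, if $\nc$ is a bundle of rank $q-1$ on $Y$,
\begin{equation}\label{tangent}
\bigl(T_{\tilde Y}-\oc(E)-\nc(-E)\bigr)\big|_E=T_S+\theta .
\end{equation}
\end{notations}

\begin{lemma}\label{twist}
Let $Y$ be a connected smooth projective variety, $A$ an ample line bundle,
and $\bc$ an algebraic vector bundle of rank $e$, with $0<e<\dim Y$. Let
$m\gg0$ be divisible by $N$, and let $X$ be the zero locus of a general
section of $\bc\otimes A^m$. Then $X$ is smooth and connected of codimension
$e$, and $\pi_i(Y,X)=0$ for $i\leq\dim X$. For every polynomial $\Phi$ with
coefficients in $H^*(Y)$,
\[
\int_X\Phi(c(T_X))\equiv\int_Yc_e(\bc)\,\Phi(c(T_Y-\bc)).
\]
\end{lemma}

\begin{proof}
The bundle $\bc\otimes A^m$ is ample and globally generated, so $X$ is
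nonempty and smooth of codimension $e$. For the zero locus of a section of
such a bundle one has $\pi_i(Y,X)=0$ for $i\leq\dim Y-e$ (\cite{Laz},
\S3; see also \cite{Okonek}). The last formula becomes an equality if $\bc$
is replaced by $\bc\otimes A^m$, so it follows from (\ref{twistclass}).
\end{proof}

\begin{lemma}\label{local}
Let $Z$ be a closed oriented manifold, and let $\nu$, $\nc$, $\ell$ be
complex vector bundles on $Z$ of ranks $q$, $q-1$, $1$. Assume that
$c(\nu)\equiv c(\ell\oplus\nc)$. Then, for every polynomial $\Psi$ with
coefficients in $H^*(Z)$,
\[
\int_{\Ps(\nu)}c_{q-1}(\nc(1))\,\Psi(\zeta,c_1(\theta),c_2(\theta),\dots)
\equiv\int_Z\Psi(-c_1(\ell),0,0,\dots).
\]
\end{lemma}

\begin{proof}
By Notations \ref{not}, (ii), the left side is the integral over $Z$ of a
polynomial in the $c_i(\nu)$ whose coefficients lie in $H^*(Z)$ and do not
depend on $\nu$. Hence we may assume $\nu=\ell\oplus\nc$. The composition
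$\oc(-1)\to\nu\to\nc$ is then a section of $\nc(1)$ which vanishes
transversally along $\Ps(\ell)\cong Z$. There we have $\oc(1)=\ell^{-1}$ and
$\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{connected}]
Let $r_i$ be the rank of $W_i$. The Chern numbers are additive functions on
the complex bordism group $\Omega^U_{2t}(\prod_iBU(r_i))$. The homology of
$\prod_iBU(r_i)$ is free, concentrated in even degrees, and generated by
products of projective spaces equipped with direct sums of line bundles. By
the Atiyah-Hirzebruch spectral sequence, the same objects generate its
bordism as an $\Omega^U_*$-module. By Milnor's theorem, $\Omega^U_*$ is
generated by smooth projective varieties (\cite{Stong}, Chapter VII). So the
class of $(Z;W_i)$ is an integral combination of smooth projective varieties
with algebraic bundles. Replace the coefficients by positive integers
congruent to them. We obtain a nonempty $(S';\wc'_i)$ with all the required
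properties, except that $S'$ may be disconnected.

Fix an ample line bundle $A$ on $S'$, and $m\gg0$ divisible by $N$. By
(\ref{twistclass}) we may replace $\wc'_i$ by $\wc'_i\otimes A^m$, and so
assume that it is the pull-back of the universal quotient bundle $\qc_i$ on a
Grassmannian $G_i$. The bundle $T_{S'}\otimes A^m$ embeds $S'$ in the
Grassmannian $G_0$ of rank $t$ quotients of some $\C^l$. Let $\kc$ be the
universal subbundle on $G_0$, and put
\[
Y_0=G_0\times\dots\times G_p,\qquad Y=Y_0\times\Ps^{l+1},\qquad
\nc=T_{Y_0}\oplus\kc .
\]
Embed $S'$ in $Y$, mapping it to a point in the last factor. Its normal
bundle $\nu$ has rank $q=\dim Y_0+l+1-t$, and $\nc$ has rank $q-1$. On $S'$ we
have $c(\kc)=c(T_{S'}\otimes A^m)^{-1}\equiv c(T_{S'})^{-1}$, and hence
$c(\nu)\equiv c(\nc)$.

Apply Lemma \ref{twist} to the bundle $\oc(E)\oplus\nc(-E)$ on the blow-up
of $Y$ along $S'$. We get a connected smooth variety $S$ of dimension $t$,
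and we set $\wc_i=\qc_i|_S$. By (\ref{tangent}), and by Lemma \ref{local}
with $\ell$ trivial, every integral polynomial $\Phi$ satisfies
\begin{align*}
\int_S\Phi(c(\wc_i),c(T_S))
&\equiv\int_{\Ps(\nu)}c_{q-1}(\nc(1))\,\Phi(c(\qc_i),c(T_{S'}+\theta))\\
&\equiv\int_{S'}\Phi(c(\wc'_i),c(T_{S'})).\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{general}}

\subsection{The set-up}\label{setup}
Choose a basis $e_1,\dots,e_b$ of $\Lambda$ with $\kappa=ke_1$, $k\in\Z$. Our
construction needs a primitive type, and we obtain one by passing to a
manifold of two more real dimensions. The following lemma is proved in the
Appendix.

\begin{lemma}\label{divisor}
Assume that $4\nmid n$, or that $k$ is odd, or that $(M,x)$ is a disjoint
union of two copies of a marked manifold. Then there is a marked manifold
$(M',x')$ of real dimension $2n+2$ and type $\kappa+e_2$, such that $(M,x)$
is the transverse zero locus of a section of the line bundle with first
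Chern class $x'(e_2)$, with the induced structure and marking.
\end{lemma}

If $4\mid n$ and $k$ is even, then $N$ is odd by assumption. In that case we
replace $M$ by $N+1$ copies of itself, which does not change its numbers
modulo $N$. So in every case we may fix $(M',x')$ as in the lemma. Since
$\kappa+e_2$ is primitive and $b\geq2$, there is a second basis
$u_1,\dots,u_b$ of $\Lambda$ with
\begin{equation}\label{basis}
\kappa+e_2=-u_1-u_b .
\end{equation}
Denote by $\ell_i$ the line bundle on $M'$ with $c_1(\ell_i)=x'(u_i)$. Put
$D=N\cdot(n+1)!$. Then $N$ divides $\binom Dj$ for $1\leq j\leq n+1$, and so
\begin{equation}\label{D}
c(D\gamma)=c(\gamma)^D\equiv1\qquad\text{for all }\gamma\in K(M').
\end{equation}
We now make four constructions.

\smallskip
(i) \emph{A bundle on $M'$.} Let $I\subset K(M')$ be the ideal of classes of
rank zero on every component. It is nilpotent, and stable under the duality
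$v\mapsto v^*$. Put $w=-(T_{M'}-(n+1))-(\ell_b-1)\in I$. The sequence
$v_0=0$, $v_{j+1}=w-v_jv_j^*$ satisfies $v_{j+1}-v_j\in I^{j+1}$. Hence it
is eventually equal to a solution $v\in I$ of
\begin{equation}\label{v}
v+vv^*=w .
\end{equation}
As $c_1$ vanishes on $I^2$, we get $c_1(v)=c_1(w)=x'(u_1)$ from
(\ref{basis}). Write $v=V-r$, where $V$ is a complex vector bundle whose rank
$r$ is a positive multiple of $D$.

\smallskip
(ii) \emph{A topological model of the centre.} Let
$Z=\Ps(V\oplus\C)\to M'$. This is a stably complex manifold of real
dimension $2t$, where $t=n+1+r$. We identify $M'$ with the section
$\Ps(\C)$. It is the transverse zero locus of a section of $W:=V(1)$, and
\begin{equation}\label{section}
W|_{M'}=V,\qquad T_Z|_{M'}=T_{M'}+V .
\end{equation}

\smallskip
(iii) \emph{The centre.} Apply Theorem \ref{connected} to
$(Z;W,\ell_2,\dots,\ell_{b-1})$. We get a connected smooth projective variety
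$S$ of dimension $t$, with a bundle of rank $r$ and $b-2$ line bundles. By
(\ref{twistclass}) we may assume that they are globally generated, and that
the first one embeds $S$ in a Grassmannian. So for all $l\gg0$ they define an
embedding
\[
S\subset P:=G\times(\Ps^{l-1})^{b-2},
\]
where $G$ is the Grassmannian of rank $r$ quotients of $\C^l$. Let $\qc$ be
the universal quotient bundle, put $h_1=c_1(\qc)$, and let
$h_2,\dots,h_{b-1}$ be the hyperplane classes of the other factors. We take
$l$ divisible by $D$, and so large that $q:=\dim P-t\geq t$ and that there is
a continuous map $f:Z\to P$ with $f^*\qc=W$ and $f^*h_i=c_1(\ell_i)$ for
$2\leq i\leq b-1$. The ring $H^*(P)$ is generated by the $h_i$ and the Chern
classes of $\qc$. Therefore
\begin{equation}\label{SZ}
\int_S\Phi(c(T_S))\equiv\int_Z\Phi(c(T_Z))
\end{equation}
for every polynomial $\Phi$ with coefficients in $H^*(P)$.

Since $q\geq t$, the class $f^*T_P-T_Z$ is represented by a bundle $\nu_Z$ of
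rank $q$. We have $T_G=l\qc-\qc\qc^*$ and $T_{\Ps^{l-1}}=l\,\oc(1)-1$, and
$D$ divides both $l$ and $r$. So $f^*T_P-\dim P$ restricts on $M'$ to
$-vv^*$ modulo $D\cdot K(M')$. By (\ref{section}) and (\ref{v}), the class
$\nu_Z-q$ then restricts to
\[
-vv^*-v-(T_{M'}-(n+1))=\ell_b-1\qquad\text{modulo }D\cdot K(M').
\]
In view of (\ref{D}), this gives
\begin{equation}\label{normal}
c(\nu_Z|_{M'})\equiv c(\ell_b).
\end{equation}

\smallskip
(iv) \emph{The ambient variety.} Let $\tilde P$ be the blow-up of $P$ along
$S$, with exceptional divisor $E$. It is simply connected. Since $S$ is
connected, $H_2(\tilde P)$ is free of rank $b$, and
\[
y(u_i)=h_i\quad(1\leq i\leq b-1),\qquad y(u_b)=[E]
\]
defines an isomorphism $y:\Lambda\to H^2(\tilde P)=\Pic\tilde P$. Let $L$ be
the line bundle with $c_1(L)=y(e_2)$, and put
\[
\bc=\oc(E)\oplus\oc(-E)^{\oplus(q-1)}\oplus\qc\oplus L .
\]
Its rank is $e=q+r+1=\dim\tilde P-n$.

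\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix an ample line bundle $A$ on $\tilde P$, and let $X$ be the zero locus of
a general section of $\bc\otimes A^m$, as in Lemma \ref{twist}. It has
dimension $n\geq3$, so $\pi_i(\tilde P,X)=0$ for $i\leq3$. Hence $X$ is
simply connected, $H_2(X)\cong H_2(\tilde P)$, and $y$ induces an isomorphism
$\Lambda\to H^2(X)=\Pic X$.

We have $c_1(P)=l(h_1+\dots+h_{b-1})\equiv0$ and
$c_1(\tilde P)=c_1(P)-(q-1)[E]$. Using (\ref{basis}) we find
\[
c_1(\tilde P)-c_1(\bc)\equiv-[E]-h_1-y(e_2)=y(\kappa).
\]
Since $K_X$ is the restriction of $K_{\tilde P}+\det\bc+meA$, this proves
(ii). If $a$ divides $N$ and $\kappa$, it also shows that
$K_{\tilde P}+\det\bc$ is divisible by $a$. Then $\frac1aK_X$ is the
restriction of a fixed class plus $\frac{me}aA$, and (iii) holds for $m\gg0$.

We turn to (i). Write a mixed Chern number of $X$ as $\int_X\Phi(y,c(T_X))$,
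where $\Phi$ is an integral polynomial in the classes $y(u_i)$ and the Chern
classes. Let $R$ stand for either $S$ or $Z$, and let $\nu_S$ be the normal
bundle of $S$ in $P$. On $\Ps(\nu_R)$ define $\theta$ as in Notations
\ref{not}, with $\nc$ trivial. Define a marking $y$ on $\Ps(\nu_R)$ by
$y(u_i)=h_i$ for $i<b$ and $y(u_b)=-\zeta$, and let $L$ be the line bundle
with class $y(e_2)$. When $R=S$, these are the restrictions to $E$ of the
previous $y$ and $L$. Put
\[
J(R)=\int_{\Ps(\nu_R)}\zeta^{q-1}\,c_r(\qc)\,y(e_2)\,
\Phi\bigl(y,c(T_R+\theta-\qc-L)\bigr).
\]
The top Chern class of $\bc$ is $[E]\,(-[E])^{q-1}c_r(\qc)\,y(e_2)$. So Lemma
\ref{twist} and (\ref{tangent}) give
\[
\int_X\Phi(y,c(T_X))\equiv J(S).
\]
In both cases $c(\nu_R)=c(T_P)c(T_R)^{-1}$. Pushing forward to $R$, we see
that $J(R)$ is the integral over $R$ of a polynomial in the $c_i(T_R)$, with
coefficients in $H^*(P)$, which is the same for $S$ and for $Z$. By
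(\ref{SZ}), $J(S)\equiv J(Z)$.

On $Z$ the class $c_r(\qc)=c_r(W)$ is Poincar\'e dual to $M'$. By
(\ref{section}),
\[
J(Z)=\int_{\Ps(\nu_Z|_{M'})}\zeta^{q-1}\,y(e_2)\,
\Phi\bigl(y,c(T_{M'}+\theta-L)\bigr).
\]
By (\ref{normal}), Lemma \ref{local} applies on $M'$, with $\ell=\ell_b$ and
$\nc$ trivial. It replaces $c(\theta)$ by $1$, and $y(u_b)=-\zeta$ by
$x'(u_b)$. Moreover $h_1$ restricts on $M'$ to $c_1(V)=x'(u_1)$, and $h_i$
restricts to $x'(u_i)$ for $2\leq i\leq b-1$. So $y$ is replaced by $x'$, and
$L$ by the line bundle $L'$ with class $x'(e_2)$. We conclude that
\[
J(Z)\equiv\int_{M'}x'(e_2)\,\Phi\bigl(x',c(T_{M'}-L')\bigr)
=\int_M\Phi(x,c(T_M)),
\]
where the equality comes from Lemma \ref{divisor}. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{open}}

Here complete intersections in products of projective spaces are enough. The
difficulty is to reach every rational point of an open set, rather than a
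dense subset. We use the following theorem of Kamke \cite{Kamke}. For every
$d\geq2$ there are positive integers $s$, $C$ and nonempty open intervals
$I_2,\dots,I_d$ such that the system
\[
a_1^j+\dots+a_s^j=z_j\qquad(1\leq j\leq d)
\]
has a solution in nonnegative integers whenever the $z_j$ are multiples of
$C$, $z_1$ is large enough, and $z_j/z_1^j\in I_j$ for $j\geq2$.

Call a subset of a finite-dimensional $\Q$-vector space \emph{large} if it
contains all the rational points of a nonempty real open set. This property
is preserved by products, by surjective linear maps, and by polynomial
automorphisms defined over $\Q$.

\begin{proof}[Proof of Theorem \ref{open}]
For $b=1$ hypersurfaces suffice, since every positive rational number is an
integer times an $n$-th power. Assume $b\geq2$, and put
$P=(\Ps^{n+1})^{b-1}$ and $d=\dim P>n$. Let $R_j$ be the space of rational
forms of degree $j$ in variables $h_1,\dots,h_{b-1}$, which we map to the
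hyperplane classes of $P$.

Rescale $z_j$ by the $j$-th power of a sufficiently divisible integer. Then
Kamke's theorem shows that the vectors $(\sum_ia_i^j)_{1\leq j\leq d}$, with
$a_1,\dots,a_s$ nonnegative rationals, form a large set. Adding $1$ to every
$a_i$ acts on these vectors by an affine automorphism, so the same holds with
all $a_i>0$.

Choose $\lambda_1,\dots,\lambda_p\in R_1$, with positive coefficients, whose
$j$-th powers span $R_j$ for every $j\leq d$. Consider the families
$\alpha_1,\dots,\alpha_e$, with $e=sp$, which consist of $s$ positive rational
multiples of each $\lambda_i$. By the previous paragraph, their first $d$
power sums form a large subset of $R_1\times\dots\times R_d$. By Newton's
identities, so do their elementary symmetric functions
$(\sigma_1,\dots,\sigma_d)$. In particular $e\geq d$.

Let $\xi$ be the hyperplane class of $\Ps^{e+n-d}$. Given such a family,
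choose a positive integer $m$ such that all the classes $m^n(\xi+\alpha_i)$ on
$P\times\Ps^{e+n-d}$ are integral. They are then very ample. Let $X$ be a
general complete intersection of divisors in these $e$ classes. It is smooth
of dimension $n$. By the Lefschetz theorem it is simply connected, and
$\xi,h_1,\dots,h_{b-1}$ is a basis of $H^2(X)$. For $\beta\in R_{n-j}$ we have
\[
\int_X\xi^j\beta=m^{ne}\int_P\beta\,\sigma_{d-n+j}\qquad(0\leq j\leq n).
\]
Dividing the basis by $m^e$ removes the factor $m^{ne}$. The cup form of $X$
is then the image of $(\sigma_1,\dots,\sigma_d)$ under a fixed linear map.
This map is surjective by Poincar\'e duality, because $R_{n-j}$ injects into
$H^*(P;\Q)$ and $1\leq d-n+j\leq d$. Hence the forms obtained make up a large
set.
\end{proof}

\section{Appendix}

We need the following results of Conner and Floyd on special unitary bordism
(\cite{CF}; see also \cite{Stong}, Chapter X). Let $\eta\in\Omega^{SU}_1$ be
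the Hopf class, and let $j$ be odd. Then $\Omega^{SU}_j$ is killed by $2$, and
it vanishes unless $j-1$ is divisible by $8$. Multiplication by $\eta$ is
surjective from $\Omega^{SU}_{j-1}$ to $\Omega^{SU}_j$, and injective from
$\Omega^{SU}_j$ to $\Omega^{SU}_{j+1}$.

\begin{lemma}\label{vanishing}
Let $B=(\C\Ps^\infty)^{b-1}$, and let $\kc$ be the $k$-th power of the
universal line bundle on the first factor. Let $\Omega$ be the bordism group of
closed stably complex manifolds $Y$ of real dimension $2n+1$, equipped with a
map $g:Y\to B$ and an isomorphism $\det T_Y\cong g^*\kc$. Then $2\Omega=0$. If
$k$ is odd or $4\nmid n$, then $\Omega=0$.
\end{lemma}

\begin{proof}
The data amount to an $SU$-structure on $T_Y\oplus g^*\kc^{-1}$. By the
Pontryagin-Thom construction, $\Omega$ is the reduced group
$\tilde\Omega^{SU}_{2n+3}(\Theta)$, where $\Theta$ is the Thom space of
$\kc^{-1}$. This space has cells only in even dimensions. So its
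Atiyah-Hirzebruch spectral sequence has
$E^2_{i,j}=\tilde H_i(\Theta)\otimes\Omega^{SU}_j$, and only odd values of $j$
contribute to $\Omega$.

The differential $d_2$ is induced by the attaching maps between cells of
dimensions $i+2$ and $i$. Stably these are multiples of $\eta$, detected by
$Sq^2$. So $d_2$ is the tensor product of the transpose of $Sq^2$ and
multiplication by $\eta$. For odd $j$, the results quoted above give
\[
E^3_{i,j}=\mathcal H_i\otimes\Omega^{SU}_j,
\]
where $\mathcal H_*$ is the homology of $\tilde H_*(\Theta;\mathbb F_2)$ with
respect to the transpose of $Sq^2$.

Under the Thom isomorphism, $(\tilde H^*(\Theta;\mathbb F_2),Sq^2)$ is a
tensor product of $b-1$ complexes of the form $\mathbb F_2[z]$, with
differential $z^a\mapsto(a+\varepsilon)z^{a+1}$. Here $\varepsilon=k$ for the
first factor, and $\varepsilon=0$ for the others. Such a complex is acyclic if
$\varepsilon$ is odd, and its cohomology is spanned by $1$ if $\varepsilon$ is
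even. Thus $\mathcal H_*=0$ for odd $k$. For even $k$ only
$\mathcal H_2=\mathbb F_2$ remains, and $\Omega$ is a subquotient of
$\Omega^{SU}_{2n+1}$. This group is killed by $2$, and vanishes if $4\nmid n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{divisor}]
Let $L_i$ be the line bundle on $M$ with $c_1(L_i)=x(e_i)$. Fix an isomorphism
$\det T_M\cong L_1^k$; in the third case of the lemma, use the same one on the
two copies. Let $\Delta\to M$ be the disc bundle of $L_2$. Then
$T_\Delta=T_M+L_2$ and $\det T_\Delta\cong L_1^k\otimes L_2$. The tautological
section of $L_2$ on $\Delta$ vanishes transversally along $M$, and it
trivializes $L_2$ on the boundary $Y$.

So $\det T_Y\cong L_1^k$, and the bundles $L_1,L_3,\dots,L_b$ make $Y$ into an
element of the group $\Omega$ of Lemma \ref{vanishing}. In each of the three
cases this element is zero. Let $\Delta'$ be a null-bordism of $Y$, with the
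boundary structure opposite to that of $\Delta$, and put
$M'=\Delta\cup_Y\Delta'$. The stable complex structure and the bundles $L_i$
with $i\neq2$ extend to $M'$. Extend $L_2$ by the trivial bundle on $\Delta'$,
and its tautological section by the constant $1$. The isomorphisms of
determinants glue to $\det T_{M'}\cong L_1^k\otimes L_2$. Hence the marking
$x'(e_i)=c_1(L_i)$ has type $\kappa+e_2$, and the zero locus of the section is
$M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arrondo} E. Arrondo, \emph{A home-made Hartshorne-Serre
correspondence}, Rev. Mat. Complut. 20 (2007), 423--443.

\bibitem{CF} P. E. Conner, E. E. Floyd, \emph{Torsion in $SU$-bordism}, Mem.
Amer. Math. Soc. 60 (1966).

\bibitem{DGF} V. Di Gennaro, D. Franco, \emph{Monodromy of a family of
hypersurfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 42 (2009), 517--529.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse theory},
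Springer, 1988.

\bibitem{HL} H. Hamm, L\^e D. T., \emph{Lefschetz theorems on
quasi-projective varieties}, Bull. Soc. Math. France 113 (1985), 123--142.

\bibitem{HSY} F. Hao, Y. Su, J. Yang, \emph{Diffeomorphism types of simply
connected $3$-dimensional Mori fibre spaces}, arXiv:2604.23180.

\bibitem{Jupp} P. E. Jupp, \emph{Classification of certain $6$-manifolds},
Proc. Cambridge Philos. Soc. 73 (1973), 293--300.

\bibitem{Kamke} E. Kamke, \emph{Verallgemeinerungen des Waring-Hilbertschen
Satzes}, Math. Ann. 83 (1921), 85--112.

\bibitem{KV} J. Koll\'ar, C. Voisin, \emph{Flat pushforwards of Chern classes
and the smoothability of cycles below the middle dimension}, Ann. of Math.
200 (2024), 771--797.

\bibitem{Laz} R. Lazarsfeld, \emph{Some applications of the theory of positive
vector bundles}, in: Complete intersections (Acireale, 1983), Lecture Notes
in Math. 1092, Springer, 1984, 29--61.

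\bibitem{Okonek} Ch. Okonek, \emph{Barth-Lefschetz theorems for singular
spaces}, J. Reine Angew. Math. 374 (1987), 24--38.

\bibitem{OV} Ch. Okonek, A. Van de Ven, \emph{Cubic forms and complex
$3$-folds}, Enseign. Math. 41 (1995), 297--333.

\bibitem{PS} M. Paulsen, S. Schreieder, \emph{The construction problem for
Hodge numbers modulo an integer}, Algebra Number Theory 13 (2019),
2427--2434.

\bibitem{Schmitt} A. Schmitt, \emph{Quaternary cubic forms and projective
algebraic threefolds}, Enseign. Math. 43 (1997), 253--270.

\bibitem{ST} S. Schreieder, L. Tasin, \emph{K\"ahler structures on spin
$6$-manifolds}, Math. Ann. 373 (2019), 397--419.

\bibitem{Stong} R. E. Stong, \emph{Notes on cobordism theory}, Princeton
University Press, 1968.

\bibitem{Wall} C. T. C. Wall, \emph{Classification problems in differential
topology V. On certain $6$-manifolds}, Invent. Math. 1 (1966), 355--374.

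\end{thebibliography}

\end{document}
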